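\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\sech}{\operatorname{sech}}

\begin{document}

\title{Ground state of unequal binary condensates beyond the miscibility condition in harmonic and lattice potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive a lower bound on the Gross-Pitaevskii energy of a quasi-one-dimensional binary condensate which is quadratic in the densities and is attained at any chosen nodeless state. It holds for arbitrary masses, couplings, atom numbers and traps. A linear calculation can then prove that a stationary state is the unique ground state, even when $g_{12}^2>g_{11}g_{22}$, and can put an error bar on a Gaussian ansatz. For uniform mixtures the criterion is necessary and sufficient. In harmonic traps it gives an explicit domain of uniqueness for every population ratio. For unequal mixtures whose mean fields match, it locates the separation threshold within a factor $3/4$ at every repulsive mean field, and within about one percent for a Gaussian profile. We also obtain the criterion for an optical lattice with any number of wells.
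\end{abstract}

\maketitle

\section{Introduction}

Two-species Bose-Einstein condensates (TBECs) have been made from two hyperfine states \cite{Myatt}, two elements \cite{Modugno} and two isotopes with tunable miscibility \cite{Papp}. If kinetic energy is neglected, the components separate when $g_{12}^2>g_{11}g_{22}$ \cite{Ao,Timmermans}. This approximation fails for weak interactions. For that regime Gautam and Angom \cite{GA} introduced a modified Gaussian ansatz, which describes mixed, sandwich and side-by-side profiles for unequal couplings in harmonic and lattice potentials. Other variational \cite{Navarro}, numerical \cite{Lee} and perturbative \cite{Liu} studies also find that the trap changes the condition for separation.

An ansatz bounds the energy only from above, and a linear stability analysis tests only nearby states. Neither excludes a different state of lower energy. The general theorems that do exclude it require a positive interaction matrix, $g_{12}^2\le g_{11}g_{22}$ \cite{BaoCai,ANS,Altmann}. Beyond this condition, Wen {\em et al.} \cite{Wen} proved that the mixed state in a square well remains the ground state in some further interval of $g_{12}$. They took equal masses, atom numbers and intra-species couplings, and left the unequal case open. Contreras, Pelinovsky and Slastikov \cite{CPS} found the threshold in a harmonic trap for equal couplings and chemical potentials, within the class of mirror-symmetric states. Other rigorous results concern the Thomas-Fermi or strongly segregated limits \cite{GM,Royo}.

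In the present work we treat unequal quasi-1D mixtures with no restriction on the competing states. We show that the kinetic energy of each species acts globally as an extra self-repulsion, which we call its stiffness. The main result is the ground state criterion (\ref{crit}), with the closed form (\ref{closed}) for the stiffness. We use it to bound the error of the ansatz of Ref.~\cite{GA}, and we prove how close it is to the true threshold in several cases. We then carry it over to the tight-binding model \cite{TS} of an optical lattice.

The method combines two older devices. One is the factoring out of a positive solution \cite{LM}. The other is the use of the cumulative mass as a variable, as in Benguria and Loss \cite{BL}. Completing a square with a drift proportional to this mass is the mean field form of the factorization behind the bound state of attractive bosons \cite{McGuire}. To our knowledge, the resulting bound for trapped mixtures is new.

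\section{TBECs in harmonic traps}

With $\hbar=1$, the energy of a quasi-1D TBEC is
\begin{align}
E[\psi]=\int dz\Big[&\sum_{i=1}^2\Big(\frac{|\psi_i'|^2}{2m_i}+V_i|\psi_i|^2\Big)\nonumber\\
&+\frac12\sum_{i,j=1}^2g_{ij}|\psi_i|^2|\psi_j|^2\Big],
\label{energy}
\end{align}
where $\int|\psi_i|^2=N_i$ and $g_{12}=g_{21}$. The couplings may have either sign. The $V_i$ are continuous, polynomially bounded and tend to $+\infty$. A ground state is a global minimizer, and uniqueness is meant up to two constant phases.

By a {\em profile} we mean a positive $C^2$ function $\phi$ that decays faster than any power, and for which $y=-\phi'/\phi$ and $y'$ are polynomially bounded. We write $n=\phi^2$. The components of a nodeless stationary state are profiles. Their decay is standard. In the effective potential $W$, the function $y$ obeys $y'=y^2-2m(W-\mu)$, and it would blow up at finite $z$ if it were not polynomially bounded.

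\subsection{Lower bound on the energy}

Consider one species. Let $\phi$ be a profile and let $\psi$ have the same norm. Since $|\psi'|\ge\big||\psi|'\big|$, we may take $\psi\ge0$. We also take $\psi$ to have compact support. Such functions are dense in the energy norm, and the final bounds (\ref{stab}) and (\ref{bars}) extend to all states by continuity. Define
\begin{equation}
\delta=\psi^2-n,\qquad M(z)=\int_{-\infty}^z\delta .
\end{equation}
Then $M$ decays rapidly at both ends. For $F=y+tM$, with $t$ constant, integration by parts gives
\[
\int\psi'^2=\int(\psi'+F\psi)^2+\int(F'-F^2)\psi^2 .
\]
With $\psi^2=n+M'$, the last integrand equals
\begin{align*}
(y'-y^2)\psi^2&+t\,(nM'-2ynM)+tM'^2\\
&-2t\,yMM'-t^2nM^2-t^2M^2M'.
\end{align*}
The second term is $t(nM)'$, and the last is $-t^2(M^3)'/3$. Both integrate to zero, so no cubic term survives. We also have $y'-y^2=-\phi''/\phi$ and $-2\int yMM'=\int y'M^2$. Hence
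\begin{align}
\int\psi'^2-\int\phi'^2={}&-\int\frac{\phi''}{\phi}\,\delta+\int(\psi'+F\psi)^2\nonumber\\
&+\int\big[tM'^2+(ty'-t^2n)M^2\big].
\label{identity}
\end{align}
This identity is exact, however far $\psi$ is from $\phi$.

We call $s\ge0$ a {\em stiffness} of $\phi$ if, for some $t$,
\begin{equation}
\int\big[(t-s)M'^2+(ty'-t^2n)M^2\big]\ge0
\label{stiff}
\end{equation}
for all $C^1$ functions $M$ such that $M$ and $M'$ decay rapidly. This says that a scalar Sturm-Liouville operator is nonnegative. The value $s=0$ is always allowed, with $t=0$.

Now take profiles $\phi_i$ with norms $N_i$ and stiffnesses $s_i$. For any constants $\mu_i$ define
\begin{gather*}
r_i=-\frac{\phi_i''}{2m_i\phi_i}+V_i+\sum_jg_{ij}n_j-\mu_i,\\
\Gamma=\begin{pmatrix}g_{11}+s_1/m_1&g_{12}\\ g_{12}&g_{22}+s_2/m_2\end{pmatrix},
\end{gather*}
and put $\|\delta\|_\Gamma^2=\sum_{ij}\Gamma_{ij}\int\delta_i\delta_j$. The interaction energy is quadratic in the densities, and $\int\delta_i=0$. Thus Eqs.~(\ref{identity}) and (\ref{stiff}) give
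\begin{equation}
E[\psi]-E[\phi]\ge\sum_i\int r_i\delta_i+\frac12\|\delta\|_\Gamma^2 .
\label{master}
\end{equation}

For a stationary state $r_i=0$, and
\begin{equation}
E[\psi]-E[\phi]\ge\tfrac12\|\delta\|_\Gamma^2 .
\label{stab}
\end{equation}
Suppose that $\Gamma$ is positive definite. Then $E[\psi]\le E[\phi]$ forces $|\psi_i|=\phi_i$, and then constant phases. This proves the main result.

{\em A nodeless stationary state is the unique ground state whenever $g_{11}+s_1/m_1>0$ and}
\begin{equation}
g_{12}^2<\Big(g_{11}+\frac{s_1}{m_1}\Big)\Big(g_{22}+\frac{s_2}{m_2}\Big).
\label{crit}
\end{equation}
The usual miscibility condition is the case $s_1=s_2=0$. Since $E$ is conserved, Eq.~(\ref{stab}) also bounds the density deviations at all times.

\subsection{Stiffness in closed form}

Suppose that $y'\ge\alpha>0$ everywhere, and let $n_{\max}=n(z_0)$ be the peak density. With $x=\sqrt\alpha\,(z-z_0)$,
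\[
n\le n_{\max}e^{-x^2}\le n_{\max}\sech^2x .
\]
We use the P\"oschl-Teller inequalities
\begin{align}
\int(M_x^2+9M^2)&\ge12\int M^2\sech^2x,\label{pt1}\\
\int(M_x^2+4M^2)&\ge6\int M^2\sech^2x,\label{pt2}\\
\int(M_x^2+4M^2)&\ge12\int M^2\sech^2x\quad(M\text{ odd}).\label{pt3}
\end{align}
They hold because the corresponding zero modes, $\sech^3x$, $\sech^2x$ and $\tanh x\sech^2x$, have no nodes in $x>0$ and the first two have none at all.

For $t=4\alpha/(3n_{\max})$ and $s=8t/9$, Eq.~(\ref{stiff}) follows from Eq.~(\ref{pt1}). Therefore
\begin{equation}
s=\frac{32}{27}\,\frac{\alpha}{n_{\max}}
\label{closed}
\end{equation}
is a stiffness. For a Gaussian $\phi\propto e^{-z^2/2b^2}$ with $N$ atoms this is $s=32\sqrt\pi/(27Nb)\approx2.10/(Nb)$.

\subsection{Error of the variational ansatz}

Let the $\phi_i$ now be trial profiles with $\Gamma$ positive definite. Choose any square integrable functions $q_i\le r_i$. Since $\delta_i\ge-n_i$,
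\[
\int r_i\delta_i\ge\int q_i\delta_i-\int(r_i-q_i)n_i .
\]
Completing the square in Eq.~(\ref{master}) gives
\begin{gather}
E[\psi]\ge E[\phi]-\eta+\tfrac12\|\delta+\Gamma^{-1}q\|_\Gamma^2,\label{bars}\\
\eta=\sum_i\int(r_i-q_i)n_i+\frac12\int q\cdot\Gamma^{-1}q .\nonumber
\end{gather}
We have $\|\Gamma^{-1}q\|_\Gamma^2\le2\eta$. The exact ground state energy $E_0$ and the density error of the trial state therefore satisfy
\begin{equation}
E[\phi]-\eta\le E_0\le E[\phi],\qquad\|\delta\|_\Gamma^2\le8\eta .
\label{error}
\end{equation}

From here on, a harmonic trap means $m_i=1$ and $V_i=z^2/2$. The symmetric ansatz of Ref.~\cite{GA} is
\[
\phi_1=\sqrt{N_1}\,ae^{-z^2/2b^2},\quad
\phi_2=\sqrt{N_2}\,(f+cz^2)e^{-z^2/2d^2}.
\]
For $f>0$ and $c\ge0$ one has $y_2'\ge d^{-2}-2c/f$. If this bound is positive, Eq.~(\ref{closed}) gives
\begin{equation}
s_1=\frac{32\sqrt\pi}{27N_1b},\qquad
s_2=\frac{32}{27N_2f^2}\Big(\frac1{d^2}-\frac{2c}{f}\Big).
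\end{equation}
Otherwise we may take $s_2=0$. For widths $b,d>1$ the residuals $r_i$ tend to $+\infty$, so admissible $q_i$ exist, for instance $\min(r_i,0)$. Whenever Eq.~(\ref{crit}) holds for these values, Eq.~(\ref{error}) bounds the error of the ansatz by integrals of known functions.

\subsection{Phase separation thresholds}

\subsubsection{Uniform mixtures}

Let $V_i=0$ on a ring of length $L$, with $k=2\pi/L$, or on an interval with free ends, with $k=\pi/L$. Take the uniform state $n_i=N_i/L$. Equation (\ref{identity}) holds with $y=0$. On the interval $M$ vanishes at both ends, and on the ring we add a constant to make $\int M=0$. In either case $\int M'^2\ge k^2\int M^2$. The choice $t=k^2/2n$ then gives $s=k^2/4n$.

For this value, the perturbation $\delta_i=\varepsilon v_i\cos kz$ changes the energy by $\frac12\|\delta\|_\Gamma^2+O(\varepsilon^3)$. So the uniform state is not a minimum if $\Gamma$ has a negative eigenvalue. For $g_{ii}\ge0$ we conclude that {\em the uniform state is the ground state if and only if}
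\begin{equation}
g_{12}^2\le\Big(g_{11}+\frac{k^2}{4m_1n_1}\Big)\Big(g_{22}+\frac{k^2}{4m_2n_2}\Big).
\label{ring}
\end{equation}
The global threshold thus equals the Bogoliubov threshold for all masses and population ratios. The one-component counterpart is known \cite{KSU,CFL}, and Eq.~(\ref{ring}) could also be deduced from it. Here it shows that criterion (\ref{crit}) can be sharp.

\subsubsection{Immiscible domain: weak interactions}

In a harmonic trap the criterion can be checked without knowing the solution. Let all $g_{ij}\ge0$, and define
\begin{gather*}
G_1=g_{11}N_1+g_{12}N_2,\quad G_2=g_{22}N_2+g_{12}N_1,\\
S_i=\tfrac98\sqrt\pi-\tfrac34G_i .
\end{gather*}
{\em If $G_1,G_2\le\sqrt\pi$ and}
\begin{equation}
g_{12}^2N_1N_2<(g_{11}N_1+S_1)(g_{22}N_2+S_2),
\label{weak}
\end{equation}
{\em then the ground state is unique, and both densities are even and log-concave.}

To prove this, let $\mathcal C$ be the convex set of even probability densities $\rho$ with $\int z^2\rho\le3$ such that, on $z\ge0$, $\rho$ is nonincreasing and $\rho e^{z^2}$ is nondecreasing. The first part of the Appendix constructs a stationary state $n_i=N_i\rho_i$ with $\rho_i\in\mathcal C$ and
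\begin{equation}
y_i'\ge1-U_i\ge0,\qquad U_i=\sum_jg_{ij}n_j .
\label{apriori}
\end{equation}

Any $\rho\in\mathcal C$ has no more mass in $[-a,a]$ than $\gamma=e^{-z^2}/\sqrt\pi$, for every $a$, because $\rho/\gamma$ increases with $|z|$. Let $M_*$ be the symmetric decreasing rearrangement of $|M|$. It has the same $L^2$ norm and no larger gradient norm \cite{LL}. Using Eq.~(\ref{pt2}),
\begin{equation}
\int\rho M^2\le\int\rho M_*^2\le\int\gamma M_*^2\le\frac{\int(M'^2+4M^2)}{6\sqrt\pi}.
\label{rearr}
\end{equation}
Choose $t_i=(\frac32\sqrt\pi-G_i)/N_i$. Then $U_i+t_in_i$ is $\frac32\sqrt\pi$ times an element of $\mathcal C$. Equations (\ref{apriori}) and (\ref{rearr}) give
\[
\int\big[\tfrac14M'^2+(y_i'-t_in_i)M^2\big]\ge0 .
\]
Hence $s_i=3t_i/4=S_i/N_i$ is a stiffness, and Eq.~(\ref{crit}) becomes Eq.~(\ref{weak}).

In particular, the conclusion holds whenever both $G_i<9\sqrt\pi/14\approx1.14$, since then $S_i>G_i$ and $g_{12}^2N_1N_2\le G_1G_2$. The ratios $g_{12}^2/(g_{11}g_{22})$ and $N_1/N_2$ are unrestricted. As an example with the coupling ratio of Ref.~\cite{GA}, take $N_1=N_2=N$, $g_{11}N=0.25$ and $g_{22}N=0.5$. The miscibility condition stops at $g_{12}N\approx0.35$, whereas Eq.~(\ref{weak}) holds for $g_{12}N\le1.19$.

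\subsubsection{Immiscible domain: matched mean fields}

We next consider harmonically trapped mixtures with $G_1=G_2=G\ge0$. The population ratio and the size of $G$ are arbitrary. The remaining coupling parameter is
\begin{align*}
\Delta&=g_{12}(N_1+N_2)-G\\
&=(g_{12}-g_{11})N_1=(g_{12}-g_{22})N_2 .
\end{align*}
For repulsive couplings the miscibility condition is $\Delta\le0$. Let $\rho=\phi^2$ be the one-component ground state of unit norm,
\[
-\tfrac12\phi''+\tfrac12z^2\phi+G\phi^3=\mu\phi .
\]
Then $n_i=N_i\rho$ is a stationary state, which we call the mixed state. Its energy does not depend on $\Delta$. For any state with normalized densities $\rho_i$, the only dependence of $E$ on $\Delta$ is the term
\[
-\frac{\Delta N_1N_2}{2(N_1+N_2)}\int(\rho_1-\rho_2)^2 .
\]
So there is a threshold $\Delta_c$ such that the mixed state is a ground state exactly when $\Delta\le\Delta_c$. Define the linear spin-dipole threshold
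\begin{equation}
\Lambda(G)=\inf_{w\ \text{odd, bounded}}\frac{\int\rho w'^2}{4\int\rho^2w^2}.
\end{equation}
{\em For every $G\ge0$ and every $N_1/N_2$,}
\begin{equation}
\tfrac34\Lambda(G)\le\Delta_c\le\Lambda(G).
\label{bracket}
\end{equation}

For the upper bound, perturb the densities to $N_1\rho(1+2\varepsilon N_2w)$ and $N_2\rho(1-2\varepsilon N_1w)$. To second order the energy changes by
\[
\tfrac12\varepsilon^2N_1N_2(N_1+N_2)\int\big(\rho w'^2-4\Delta\rho^2w^2\big),
\]
which is negative for some $w$ if $\Delta>\Lambda$.

For the lower bound, let $s>0$ be a stiffness of $\phi$. Then $s/N_i$ is a stiffness of $\sqrt{N_i}\phi$, and
\[
\sum_{ij}N_iN_j\Gamma_{ij}v_iv_j=(G+s)\sum_iN_iv_i^2-g_{12}N_1N_2(v_1-v_2)^2 .
\]
This form is positive definite exactly when $\Delta<s$. Hence $\Delta_c\ge s$. The second part of the Appendix proves that $\phi$ has a stiffness $s\ge3\Lambda/4$, which completes the proof.

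The bracket is much narrower at $G=0$, where intra-species attraction cancels the inter-species mean field and $\rho=\gamma$. Equation (\ref{closed}) gives the lower bound. For the upper bound let $J=\rho w'$. Then $\int\rho w'^2=-\int J'w$, and the Cauchy-Schwarz inequality gives
\begin{equation}
\Lambda\le\frac{\int J'^2/\rho^2}{4\int J^2/\rho}.
\label{dual}
\end{equation}
With $J=\gamma^{7/3}$ the integrals are Gaussian, and
\begin{equation}
2.100<\frac{32\sqrt\pi}{27}\le\Delta_c\le\frac{49}{48}\sqrt{\frac{11\pi}{8}}<2.122 .
\label{onepercent}
\end{equation}
So the constant $32/27$ in Eq.~(\ref{closed}) cannot be raised by more than about one percent.

\subsubsection{Immiscible domain: non-symmetric profile}

The method can also prove that parity is broken. If $\phi$ and $|\psi|$ are even, then $M$ is odd, and Eq.~(\ref{stiff}) is needed only for odd $M$. By Eq.~(\ref{pt3}), with $t=3\alpha/n_{\max}$ and $s=3t/4$, we may then use
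\begin{equation}
s^{\rm even}=\frac94\,\frac{\alpha}{n_{\max}} .
\end{equation}
If $\Gamma$ is positive definite with these larger values, Eq.~(\ref{bars}) bounds the energy of every symmetric state below by $E[\phi]-\eta$. Any side-by-side trial state with energy below this number proves that all ground states are non-symmetric.

For example, at $G=0$ the mixed state is the lowest symmetric state for $\Delta<9\sqrt\pi/4$. By Eq.~(\ref{onepercent}) it is not a ground state for $\Delta\ge2.122$. Hence parity is broken for $2.122\le\Delta\le3.98$, at every population ratio.

\section{TBECs in optical lattices}

In the tight-binding approximation, the energy on a chain of $L$ wells is
\begin{align}
E={}&\sum_i\Big[-2K_i\sum_{l=1}^{L-1}\zeta_{i,l}\zeta_{i,l+1}+\sum_{l=1}^L\epsilon_{i,l}\zeta_{i,l}^2\Big]\nonumber\\
&+\frac12\sum_{i,j}g_{ij}\sum_{l=1}^L\zeta_{i,l}^2\zeta_{j,l}^2 .
\end{align}
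Here $K_i>0$, $\sum_l\zeta_{i,l}^2=N_i$, and the site energies $\epsilon_{i,l}$ are arbitrary, so a harmonic trap is included. We may take $\zeta\ge0$, because replacing amplitudes by their moduli does not raise the energy.

\subsection{Ground state}

Consider one species and a positive reference state $\phi_l$ of the same norm $N$. Put $n_l=\phi_l^2$, $p_l=\zeta_l^2$, $\delta_l=p_l-n_l$ and
\[
M_l=\sum_{l'\le l}\delta_{l'},\qquad y_l=\frac{n_l-n_{l+1}}{n_l+n_{l+1}},
\]
so that $M_0=M_L=0$. The hopping energy is $KD$ plus a term linear in the $p_l$, where
\[
D=\sum_{l=1}^{L-1}\Big(\frac{\phi_{l+1}}{\phi_l}p_l+\frac{\phi_l}{\phi_{l+1}}p_{l+1}-2\zeta_l\zeta_{l+1}\Big)
\]
vanishes at $\zeta=\phi$. For any real $x$, the arithmetic-geometric mean inequality gives
\[
2\zeta_l\zeta_{l+1}\le\sqrt{1+x^2}\,(p_l+p_{l+1})+x(p_{l+1}-p_l).
\]
At $x_l=(n_l-n_{l+1})/(2\phi_l\phi_{l+1})$ the right side equals the first two terms in $D$. We take $x=x_l+tM_l$. The function $\sqrt{1+x^2}$ has slope $y_l$ at $x_l$ and second derivative at most one. Hence
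\begin{align*}
D\ge-\sum_l\Big[&\big(ty_lM_l+\tfrac12t^2M_l^2\big)(p_l+p_{l+1})\\
&+tM_l(p_{l+1}-p_l)\Big].
\end{align*}

Insert $p=n+\delta$. The terms linear in $M$ cancel by the definition of $y_l$. We sum the quadratic terms by parts, using $\delta_l+\delta_{l+1}=M_{l+1}-M_{l-1}$. For the cubic term, $\sum_l(M_{l+1}^3-M_l^3)=0$ gives
\[
\sum_lM_l^2(M_{l+1}-M_{l-1})=\frac13\sum_l\delta_l^3\le\frac N3\sum_l\delta_l^2 .
\]
The result is
\begin{align}
D\ge{}&t\Big(1-\frac{tN}{6}\Big)\sum_l\delta_l^2+t\sum_l(y_{l+1}-y_l)M_lM_{l+1}\nonumber\\
&-\frac{t^2}{2}\sum_l(n_l+n_{l+1})M_l^2 .
\label{discrete}
\end{align}

Call $s$ a lattice stiffness if, for some $t$, this quadratic form is at least $s\sum_l\delta_l^2$. Then Eq.~(\ref{master}) holds with sums for integrals, with $2K_i$ in place of $1/m_i$, and with $r_i$ the residual of the lattice equations. So {\em a positive stationary state is the unique ground state whenever $g_{11}+2K_1s_1>0$ and}
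\begin{equation}
g_{12}^2<(g_{11}+2K_1s_1)(g_{22}+2K_2s_2).
\label{latcrit}
\end{equation}
The error bounds (\ref{error}) carry over as well.

\subsection{Stiffness and the number of wells}

A closed form follows from $2M_lM_{l+1}=M_l^2+M_{l+1}^2-\delta_{l+1}^2$. The end values $y_0$ and $y_L$ may be chosen freely. Define
\[
t=\min_{1\le l<L}\frac{y_{l+1}-y_{l-1}}{n_l+n_{l+1}},\qquad h=\max_{1\le l\le L}(y_l-y_{l-1}).
\]
If $t>0$, all the $M_l^2$ terms in Eq.~(\ref{discrete}) are nonnegative, and
\begin{equation}
s=t\Big(1-\frac{tN}{6}-\frac h2\Big)
\end{equation}
is a lattice stiffness. The lattice depth enters Eq.~(\ref{latcrit}) through $K_i$, $g_{ij}$ and the profile.

To test the sharpness, take a uniform ring of $L\ge3$ wells and shift $M$ to have zero mean. The same derivation gives Eq.~(\ref{discrete}) with $y_l=0$. Also $\sum\delta_l^2\ge k^2\sum M_l^2$, with $k^2=4\sin^2(\pi/L)$. Optimizing $t$ gives
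\begin{equation}
s=\frac{k^2}{4n}\,\frac{1}{1+Lk^2/6}.
\end{equation}
Expanding $D$ to second order in the lowest harmonic shows that the uniform state is unstable once Eq.~(\ref{latcrit}) is reversed with $s=k^2/4n$. The two values of $s$ differ by a factor of at most $1+2\pi^2/(3L)$. The lattice criterion is therefore sharp as $L\to\infty$.

\section{Conclusions}

We have obtained a criterion for the ground state of quasi-1D TBECs which tests all competing states and applies to unequal mixtures beyond $g_{12}^2\le g_{11}g_{22}$. It gives two-sided error bounds for a Gaussian ansatz and an explicit domain of uniqueness at weak coupling. It also gives the threshold brackets (\ref{bracket}) and (\ref{onepercent}), a test for broken parity, and a tight-binding analogue.

The criterion is exact for uniform mixtures, but in a trap it is only sufficient. We have not closed the gap in Eq.~(\ref{bracket}) or determined the order of the transition in a trap. Outside the two explicit families, the stiffness must be evaluated on a trial or computed profile. The cancellation of the cubic term is special to one dimension.

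\section{Appendix}

Both parts use one identity. If $-\frac12\phi''+W\phi=\mu\phi$ and $\rho=\phi^2$, then $\rho y'=\phi'^2-2(W-\mu)\rho$. Its derivative is $-2W'\rho$, so
\begin{equation}
\rho y'=2\int_z^\infty\rho W' .
\label{stress}
\end{equation}

\subsection{The weakly interacting state}

Every $\rho\in\mathcal C$ satisfies $\rho\ge\rho(0)e^{-z^2}$, and hence $\rho\le1/\sqrt\pi$. It also satisfies $|\rho'|\le2|z|\rho\le1$. Together with the bound on the second moment, this makes $\mathcal C$ compact in the uniform norm.

Given $\rho_1,\rho_2\in\mathcal C$, let $U=\sum_jg_{ij}N_j\rho_j$ for one species $i$. Then $0\le U\le G_i/\sqrt\pi\le1$. Let $\phi$ be the normalized ground state in the potential $W=z^2/2+U$, and put $\rho=\phi^2$. We show that $\rho\in\mathcal C$. It is even, and $\mu\le3/2$ gives $\int z^2\rho\le3$.

With $\phi_0=e^{-z^2/2}$,
\[
(\phi_0\phi'-\phi\phi_0')'=(2U+1-2\mu)\phi_0\phi .
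\]
On $z\ge0$ the right side can change sign only from positive to negative. The Wronskian vanishes at $0$ and at $\infty$, so it is nonnegative. Thus $\rho e^{z^2}$ is nondecreasing.

Next let $T(z)=\int_z^\infty e^{-x^2}W'(x)\,dx$ for $z\ge0$. Integrating by parts and using $U(x)\ge U(z)e^{z^2-x^2}$, we find
\begin{align*}
T&=e^{-z^2}\big(\tfrac12-U\big)+\int_z^\infty2xe^{-x^2}U\,dx\\
&\ge\tfrac12e^{-z^2}(1-U)\ge0 .
\end{align*}
Also $T\le e^{-z^2}/2$. So Eq.~(\ref{stress}) and a second integration by parts give
\[
\tfrac12\rho y'=\rho e^{z^2}T+\int_z^\infty T\,(\rho e^{x^2})'\,dx\ge\tfrac12\rho(1-U).
\]
Hence $y'\ge1-U\ge0$. Since $y(0)=0$, the density is nonincreasing on $z\ge0$, and $\rho\in\mathcal C$.

The ground state is nondegenerate and depends continuously on $U$. We have thus defined a continuous map of $\mathcal C\times\mathcal C$ into itself. By Schauder's theorem it has a fixed point, which is a stationary state obeying Eq.~(\ref{apriori}).

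\subsection{Stiffness of the one-component ground state}

Let $W=z^2/2+G\rho$ with $G\ge0$. We first show that $y'>0$, and that for each $c>0$ the function $y'-c\rho$ can change sign on $z\ge0$ only from negative to positive.

With $P=\int_z^\infty x\rho\,dx$, Eq.~(\ref{stress}) reads $\rho y'=2P-G\rho^2$. For $c\ge0$ put
\[
H=\rho(c\rho-y')=(G+c)\rho^2-2P .
\]
Use $\xi=\int_0^z\rho\in[0,\frac12)$ as the variable, and denote $\xi$ derivatives by dots. Then $\dot\rho=-2y$, $\ddot\rho=-2y'/\rho$ and $\ddot P=-1/\rho$. It follows that
\begin{gather}
\ddot H-\frac{4(G+c)}{\rho}H=R,\label{maxp}\\
R=(G+c)(8y^2-4c\rho)+\frac2\rho,\nonumber
\end{gather}
with $\dot H(0)=0$ and $H\to0$ as $\xi\to\frac12$.

For $c=0$ we have $R>0$, so $H$ has no nonnegative maximum. Hence $H<0$, which means $y'>0$. Consequently $y$ is positive and increasing for $z>0$, $\rho$ is decreasing, and $R$ is increasing for every $c>0$.

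Suppose now that $H$ is negative at one point and positive at a later one. Then it has a negative local minimum at some $\xi_-\ge0$ and a positive local maximum at some $\xi_+>\xi_-$. Equation (\ref{maxp}) gives $R(\xi_-)>0>R(\xi_+)$, a contradiction. This proves the sign property.

Define
\[
t=\inf_M\frac{\int(M'^2+4y'M^2)}{4\int\rho M^2}.
\]
By Eq.~(\ref{stiff}), $s=3t/4$ is a stiffness. It remains to show that $t\ge\Lambda$.

Since $y'>0$, the numerator controls the local $H^1$ norm and $\sup_zM^2/(1+|z|)$. As $\rho$ decays rapidly, the infimum is attained among functions with finite numerator. The minimizer is positive and even, and it solves
\[
M''=4(y'-t\rho)M .
\]
By the sign property, $M'$ first decreases and then increases on $z\ge0$. It starts at zero and is square integrable, so $M'\le0$ there. Thus $M$ is bounded and $yMM'\le0$ everywhere.

Take $J=\rho^2M$ in Eq.~(\ref{dual}), which corresponds to the odd bounded function $w=\int_0^z\rho M$. Since $J'=\rho^2(M'-4yM)$, integration by parts and the equation for $M$ give
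\begin{align*}
\int\frac{J'^2}{\rho^2}&=\int\rho^2(M'^2+4y'M^2)\\
&=\int\rho^2(MM')'+4t\int\rho^3M^2\\
&=4\int\rho^2yMM'+4t\int\frac{J^2}{\rho}\le4t\int\frac{J^2}{\rho}.
\end{align*}
Therefore $\Lambda\le t$, and $s\ge3\Lambda/4$.

\end{document}
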